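\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ad}{ad}

\title[Short proofs of generic rigidity]{Short proofs of generic Whitehead rigidity and of isomorphism rigidity for random one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapovich, Schupp and Shpilrain proved that Whitehead's algorithm generically runs in linear time, that generic elements of a free group have trivial stabilizer in the outer automorphism group, and that generic one-relator groups are complete and isomorphism rigid. Their proof rests on peak reduction, on large deviation theory, and on a Nielsen uniqueness theorem derived from the Arzhantseva--Ol'shanskii non-readability conditions. We prove their theorems in full without quoting any of these. Peak reduction is replaced by repainting a tree and expanding a determinant. Large deviation theory is replaced by one row sum. The non-readability and small cancellation hypotheses are replaced by one condition: the relator has many different subwords of logarithmic length.
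\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge2$. Let $F=F(a_1,\dots,a_k)$, $\Sigma=\{a_1,\dots,a_k\}^{\pm1}$ and $q=2k-1$. Implied constants depend only on $k$. We write $|w|$ for reduced length, $\|w\|$ for cyclically reduced length, $C$ for the set of cyclically reduced words, and $G_u=\langle a_1,\dots,a_k\mid u\rangle$. For $X\subseteq C$, let $X'$ be the set of elements of $F$ whose cyclically reduced form is in $X$. A subset of $S$ is \emph{exponentially generic} in $S$ if, among the words of $S$ of length at most $n$, the proportion outside the subset decays exponentially in $n$. The same definition applies to pairs of words.

The \emph{Whitehead automorphisms} are the \emph{relabelings}, which permute $\Sigma$, and the automorphisms
\[
\tau_{m,P}\colon\ y\longmapsto m^{[y\in P]}\,y\,m^{-[y^{-1}\in P]}\qquad(y\in\Sigma),
\]
where $m\in\Sigma$ and $P\subseteq\Sigma\setminus\{m^{\pm1}\}$. A bracket is $1$ or $0$ according as its content is true or false. If $P$ is empty or is all of $\Sigma\setminus\{m^{\pm1}\}$, then $\tau_{m,P}$ is inner.

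The set $SM$ of \emph{strictly minimal} words consists of those $w\in C$ with $\|\tau_{m,P}(w)\|>|w|$ for every non-inner $\tau_{m,P}$. The set $TS$ consists of those $w\in SM$ that are not proper powers and are not conjugate to $\sigma(w)$ for any relabeling $\sigma\ne1$.

\emph{Whitehead's algorithm} decides whether two words lie in the same $\Aut(F)$-orbit. Stage~1 reduces the cyclic length of each word by Whitehead automorphisms for as long as possible. Stage~2 lists the cyclic words reachable from one of the resulting words by length-preserving Whitehead automorphisms, and looks for the other in the list. We run Stage~2 from both words in parallel and stop when either list is complete.

Here are the main theorems of \cite{KSS}.

\begin{main}\label{A}\leavevmode
\begin{enumerate}
\item $SM$ is exponentially generic in $C$, and $SM'$ in $F$. The same holds for $SM\times SM$ in $C\times C$ and for $SM'\times SM'$ in $F\times F$.
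\item Membership in $SM$ and in $SM'$ is decidable in linear time.
\item Each $w\in SM$ has minimal length in $\Aut(F)w$. A word $v\in C$ with $|v|=|w|$ lies in this orbit if and only if it is a cyclic permutation of a relabeling of $w$.
\item Whitehead's algorithm takes linear time on $SM\times SM$ and on $SM'\times SM'$. So its generic-case complexity on $C\times C$ and on $F\times F$ is strongly linear.
\item It takes at most quadratic time if one of the inputs lies in the orbit of a word of $SM$.
\end{enumerate}
\end{main}

\begin{main}\label{B}
The set $TS$ is exponentially generic in $C$, and $TS'$ in $F$. Membership in each is decidable in linear time. For $w\in TS'$, the stabilizer of $w$ in $\Aut(F)$ is infinite cyclic, generated by the conjugation $\ad(w)$, and the stabilizer of its conjugacy class in $\Out(F)$ is trivial.
\end{main}

\begin{main}\label{C}
There is a set $\mathcal Q$ of nontrivial words, exponentially generic in $C$, such that the following hold for all $u\in\mathcal Q$.
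\begin{enumerate}
\item Membership in $\mathcal Q$ is decidable in time $O(n\log^2n)$ for words of length $n$. \textup(The bound in \cite{KSS} is exponential.\textup)
\item $G_u$ is torsion-free, one-ended, hyperbolic and complete, that is, its center and $\Out(G_u)$ are trivial.
\item $\partial G_u$ is a Menger curve or a Sierpi\'nski carpet. If $k=2$ it is a Menger curve.
\item For $v\in\mathcal Q$, we have $G_u\cong G_v$ if and only if a relabeling of $u$ is a cyclic permutation of $v$ or $v^{-1}$.
\item For fixed $u$ and arbitrary $v\in F$, one can decide in time $O(|v|^2)$ whether $G_u\cong G_v$.
\end{enumerate}
\end{main}

\subsection*{Previous proofs}
The proof in \cite{KSS} imports three substantial results.
\begin{itemize}
\item Whitehead's peak reduction theorem \cite{Wh}. The standard proof is the case analysis of Higgins and Lyndon \cite{HL}; see \cite[\S I.4]{LS}. Dicks \cite{D} surveys the known proofs and gives a graph-theoretic one.
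\item The large deviation principles for Markov chains and their pair empirical measures.
\item The Nielsen uniqueness theorem of Kapovich and Schupp \cite{KS}. This in turn quotes the genericity of two non-readability conditions from \cite{AO,Ar}.
\end{itemize}
Later work generalizes the theorems, and we know of no shorter proof. Kapovich \cite{K19} extends the analysis of Whitehead's algorithm to other random processes, using geodesic currents and peak reduction. In \cite{K26} he extends isomorphism rigidity to several relators, with a generic class recognizable in polynomial time, taking \cite{KS} and \cite{KSS} as inputs. As for the boundary, a geometric criterion of Champetier \cite[Theorem 4.18]{Ch} gives the Menger curve generically for all $k$. We do not use it.

\subsection*{What is new}
We replace each of the three imported results by a short direct argument.
\begin{itemize}
\item Section~\ref{s:wh} proves Whitehead's theorem for conjugacy classes by comparing two bases one letter at a time. No automorphism is factored into Whitehead moves, so there are no peaks to reduce.
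\item Proposition~\ref{p:sm} derives the genericity of $SM$ from the inequality $4k>2q$. No equidistribution of letters or pairs is needed.
\item Section~\ref{s:rig} derives both small cancellation and Nielsen uniqueness from one count of subwords. No labelled graphs are enumerated.
\end{itemize}

Several ideas are borrowed. Lemma~\ref{l:len} is Whitehead's formula. Cuts in patterns of lines are studied by Cashen and Macura \cite{CM}, and Dicks, following Stong, used colourings of Cayley trees for the cut-vertex lemma (see \cite{D}). Proposition~\ref{p:sm} uses Chernoff's exponential weighting, and Lemma~\ref{l:var} uses the encoding of Ziv and Lempel \cite{ZL}. The surgery on a minimal graph in Proposition~\ref{p:N}, and the trimming of an arc that prepares it, come from \cite{AO,Ar,KS}. Lemma~\ref{l:sym} and the final deductions follow \cite{KSS}.

Apart from elementary facts about free groups and trees, Theorems~\ref{A} and~\ref{B} use only linear-time string matching \cite{KMP}. Isomorphism rigidity and the triviality of $\Out(G_u)$ use in addition Greendlinger's lemma and Magnus's theorem on normal closures. The remaining parts of Theorem~\ref{C} use general theorems, stated where they are needed.

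\section{Whitehead's theorem by repainting a tree}\label{s:wh}

Let $W$ be a finite list of nontrivial elements of $F$, with repetitions allowed. Read each entry as a reduced cyclic word. Let $\|W\|$ be the total length and $|W|_x$ the number of occurrences of $x^{\pm1}$. Each pair $xy$ of cyclically consecutive letters makes a \emph{turn} $\{x^{-1},y\}$. For disjoint $X,Y\subseteq\Sigma$, let $X\cdot Y$ be the number of turns, with multiplicity, having one element in $X$ and the other in $Y$. Exactly $|W|_x$ turns contain $x$.

\begin{lem}\label{l:len}
Put $Q=\Sigma\setminus(P\cup\{m\})$. Then $\|\tau_{m,P}W\|-\|W\|=P\cdot Q-P\cdot m$.
\end{lem}

\begin{proof}
Entries conjugate to powers of $m$ contribute nothing. In the other entries, consider the subwords $xm^ey$ with $e\in\mathbb Z$ and letters $x,y\ne m^{\pm1}$. The automorphism replaces $e$ by $e+[y\in P]-[x^{-1}\in P]$. If $y=x^{-1}$ then $e$ is unchanged, so the new cyclic word is reduced.

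If $e=0$, the length grows by one exactly when $\{x^{-1},y\}$ is a turn from $P$ to $Q$. If $e>0$, it changes by $[y\in P]-[x^{-1}\in P]$. The first term counts a turn $\{y,m^{-1}\}$ from $P$ to $Q$, and the second a turn $\{x^{-1},m\}$ from $P$ to $m$. The case $e<0$ follows by inversion.
\end{proof}

A \emph{colouring} is a map $\kappa\colon F\to\{0,1\}$ such that, for each $h\in F$, we have $\kappa(gh)=\kappa(g)$ for all but finitely many $g$. A \emph{line} of $W$ is an entry $w$ together with a coset $g\langle w\rangle$. The line is \emph{cut} if $\kappa(gw^j)\ne\kappa(gw^{-j})$ for all large $j$. Let $c_W(\kappa)$ be the number of cut lines. These definitions do not refer to a basis.

In the Cayley tree of any basis, a colouring is a map for which only finitely many edges have differently coloured endpoints. So every end of the tree has a colour. Draw the line $g\langle w\rangle$ as the axis of $gwg^{-1}$. It is cut exactly when its two ends have different colours. Each occurrence of a letter or a turn in $W$ can be translated to a prescribed matching place in the tree in exactly one way. Hence:
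\begin{itemize}
\item[(L)] An edge labelled $x$ lies on $|W|_x$ lines. Exactly $X\cdot Y$ lines pass through a given vertex $v$ using an edge $[v,vx]$ with $x\in X$ and an edge $[v,vy]$ with $y\in Y$.
\end{itemize}
In particular $c_W(\kappa)$ is finite.

\begin{lem}\label{l:paint}
Suppose that no $\tau_{m,P}$ decreases $\|W\|$. If a colouring $\kappa$ cuts a line $g\langle a\rangle$ of a letter $a$, then $c_W(\kappa)\ge|W|_a$.
\end{lem}

\begin{proof}
After translating we may assume $g=1$. Deleting the edge $[1,a]$ from the Cayley tree leaves two trees, rooted at $1$ and at $a$. Let $T_v$ consist of the vertex $v$ and its descendants. For all $v$ beyond some depth, $T_v$ is monochrome. We treat the finitely many remaining vertices, deepest first, making each $T_v$ monochrome without increasing $c_W$.

Let $[v,vm]$ be the edge from $v$ to its parent, or the deleted edge if $v$ is a root. The branches $T_{vy}$ with $y\ne m$ are already monochrome. \emph{Paint all of $T_v$ the colour of the branch straight ahead}, namely $T_{vm^{-1}}$.

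Let $P\subseteq\Sigma\setminus\{m^{\pm1}\}$ index the branches that change colour, and put $Q=\Sigma\setminus(P\cup\{m\})$. A line is affected only if exactly one of its ends lies in these branches. Such a line passes through $v$. By (L), there are $P\cdot Q$ of them with the other end in a branch indexed by $Q$, and these cease to be cut. There are $P\cdot m$ others, which may become cut. So $c_W$ increases by at most $P\cdot m-P\cdot Q$, which is at most $0$ by Lemma~\ref{l:len}.

At a vertex $v=a^j$, the direction straight ahead follows the axis of $a$. So the two ends of this axis keep their different colours throughout. In the end $T_1$ and $T_a$ are monochrome, of different colours. The cut lines are then the $|W|_a$ lines through $[1,a]$.
\end{proof}

\begin{thm}[Whitehead]\label{t:wh}
If no $\tau_{m,P}$ decreases $\|W\|$, then no automorphism does.
\end{thm}

\begin{proof}
Let $\alpha\in\Aut(F)$ and $b_i=\alpha^{-1}(a_i)$. Put $\kappa_i(g)=1$ exactly when the reduced word for $g$ in the basis $b_1,\dots,b_k$ begins with $b_i$. In the Cayley tree of this basis, $\kappa_i$ changes only across the edge $[1,b_i]$. So by (L), for every list $V$, the number $c_V(\kappa_i)$ counts the occurrences of $b_i^{\pm1}$ when $V$ is cyclically reduced in this basis.

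The matrix that expresses the $a_j$ in terms of the $b_i$ in the abelianization has nonzero determinant. So there is a permutation $s$ such that $b_i$ has nonzero exponent sum in $a_{s(i)}$ for every $i$. Then $\kappa_i$ cuts a line of $a_{s(i)}$, and Lemma~\ref{l:paint} gives
\[
\|\alpha W\|=\sum_i c_W(\kappa_i)\ \ge\ \sum_i|W|_{a_{s(i)}}=\|W\|.\qedhere
\]
\end{proof}

Call an automorphism \emph{simple} if it is a relabeling composed with an inner automorphism.

\begin{cor}\label{c:strict}
If $w\in SM$ and $\|\alpha(w)\|\le|w|$, then $\alpha$ is simple.
\end{cor}

\begin{proof}
Given $g\ne1$, take the list consisting of $g$ and more than $\|g\|$ copies of $w$. Every non-inner $\tau_{m,P}$ lengthens this list. By Theorem~\ref{t:wh}, $\alpha$ does not shorten it, so $\|\alpha(g)\|\ge\|g\|$.

Thus the elements $b_i=\alpha^{-1}(a_i)$ satisfy $\|b_i\|=1$ and $\|b_ib_j\|\le2$. Their axes meet pairwise, since disjoint axes at distance $D$ give $\|b_ib_j\|=2+2D$. Finitely many subtrees that meet pairwise have a common vertex $h$. Each $h^{-1}b_ih$ is then a letter, so $\alpha$ is simple.
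\end{proof}

\begin{rem}
The correctness of Stage~2 on arbitrary inputs follows too. Let $u\ne 1$ and $v=\alpha(u)$ both have minimal length in their orbit. Take $z\in SM$, which exists by Proposition~\ref{p:sm} below. Shorten the list consisting of $\alpha(z)$ and $N>\|\alpha(z)\|$ copies of $v$ by Whitehead automorphisms for as long as possible, and let $\beta$ be their composite. The total length stays below $N(|v|+1)$, so each step preserves the cyclic length of $v$. Theorem~\ref{t:wh} gives $\|\beta\alpha(z)\|\le|z|$. So $\beta\alpha$ is simple, and $\beta(v)$ is conjugate to a relabeling of $u$.
\end{rem}

\section{Proofs of Theorems~\ref{A} and~\ref{B}}

Call a set \emph{thin} if it has $O(\eta^n)$ words of length $n$, for some $\eta<q$. Finite unions of thin sets are thin. Both $C$ and $F$ have at least $q^n/2$ words of length $n$, so in either of them the complement of a thin set is exponentially generic. If $X\subseteq C$ is thin, so is $X'$. Indeed, we may assume $\eta^2>q$, and then $X'$ has $\sum_j O(q^j\eta^{n-2j})=O(\eta^n)$ words of length $n$.

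\begin{prop}\label{p:sm}
The set $C\setminus SM$ is thin.
\end{prop}

\begin{proof}
Fix one of the finitely many non-inner $\tau=\tau_{m,P}$. Both $P\cup\{m\}$ and its complement $Q$ have at least two elements. For letters $x,y$ with $y\ne x^{-1}$, put
\[
f(x,y)=2k\,[\text{exactly one of }x^{-1},y\text{ is in }Q]-[x=m^{\pm1}]-q\,[y=m^{\pm1}].
\]
For $w=x_1\cdots x_n\in C$, with indices modulo $n$, Lemma~\ref{l:len} gives
\[
\sum_i f(x_i,x_{i+1})=2k\,(P\cdot Q+m\cdot Q-|w|_m)=2k\,(\|\tau(w)\|-|w|).
\]
Now fix $x$ and sum over the $q$ letters $y\ne x^{-1}$. The first term of $f$ contributes at least $4k$. The other two together contribute $-2q$, whether or not $x=m^{\pm1}$. So $\sum_yf(x,y)\ge2$.

Thus $\sum_ye^{-sf(x,y)}$ equals $q$ at $s=0$ and has negative derivative there. Choose $s>0$ and $\eta<q$ such that this sum is at most $\eta$ for every $x$. The number of $w\in C$ of length $n$ with $\|\tau(w)\|\le n$ is at most
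\[
\sum_{x_1\cdots x_{n+1}\text{ reduced}}\ \prod_{i=1}^ne^{-sf(x_i,x_{i+1})}\ \le\ 2k\,\eta^n.\qedhere
\]
\end{proof}

Call $w\in C$ \emph{symmetric} if it is a proper power, or a nontrivial relabeling takes it to a cyclic permutation of $w$, or some relabeling takes it to a cyclic permutation of $w^{-1}$.

\begin{lem}\label{l:sym}
The set of symmetric words is thin.
\end{lem}

\begin{proof}
The letters of a symmetric word of length $n\ge3$ satisfy $x_{j(i)}=s(x_i)$ for all $i\in\mathbb Z/n$, where $j(i)=c\pm i$ and $s$ is a permutation of $\Sigma$, not both the identity. There are $O(n)$ pairs $(j,s)$. If $j$ is not the identity, it has at most two fixed points and so at most $n/2+1$ orbits. This allows at most $(2k)^{n/2+1}$ words, and $\sqrt{2k}<q$. If $j$ is the identity, then $s$ is a nontrivial relabeling, and the word omits a generator and its inverse. This allows at most $(q-1)^n$ words.
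\end{proof}

Two words $v,w$ of equal length are cyclic permutations of each other exactly when $v$ occurs in $ww$. Likewise, $w\in C$ is a proper power exactly when it occurs in $ww$ other than at the two ends. Both tests take linear time \cite{KMP}.

\begin{proof}[Proof of Theorem~\ref{A}]
Part (1) follows from Proposition~\ref{p:sm}; passing to pairs at most doubles the exceptional proportion. Part (2) holds because there are finitely many $\tau_{m,P}$, each applicable in linear time. Part (3) follows from Corollary~\ref{c:strict}.

On a word of $SM'$, Stage~1 stops after cyclic reduction and one round of tests. Since $SM$ is invariant under relabelings and cyclic permutations, Stage~2 lists only the at most $2^kk!$ relabelings of the word. This proves (4).

On arbitrary inputs, Stage~1 makes linearly many steps, each in linear time. By Theorem~\ref{t:wh} it ends at words of minimal length in their orbits. In the situation of (5), one of these is in $SM$ by (3), so Stage~2 takes linear time.
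\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The set $TS$ contains every non-symmetric word of $SM$, so $C\setminus TS$ is thin. Membership is decided by the tests above. For the stabilizers, we may conjugate and assume $w\in TS$. If $\alpha(w)$ is conjugate to $w$, then $\alpha$ is simple by Corollary~\ref{c:strict}, and hence inner by the definition of $TS$. Finally, the centralizer of $w$ in $F$ is $\langle w\rangle$, because $w$ is not a proper power, and $\ad$ is injective.
\end{proof}

\section{Isomorphism rigidity}\label{s:rig}

\subsection*{One condition on subwords}
Put $\theta=\sqrt{q^2-1}$ and $\rho=q-\frac1{2q}$, so that $\theta<\rho<q$. For a word $u\in C$ of length $n$, put
\[
\ell=\lceil\log_\rho n\rceil,\qquad d=\lfloor n/(100k)\rfloor.
\]
Then $n\le\rho^\ell$ and $\ell\theta^\ell=o(n)$. The \emph{windows} of $u$ are the $n$ subwords of length $\ell$ of the cyclic word $u$, one at each position. Two windows have the same \emph{type} if they are equal or mutually inverse as words. Call $u$ \emph{varied} if its windows have at least $n-d$ types.

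Let $\mathcal Q$ be the set of varied, non-symmetric words of $SM$ of length at least $n_0$. Here $n_0=n_0(k)$ is large enough for the estimates below. Sorting the windows proves Theorem~\ref{C}(1). The next lemma completes the proof that $\mathcal Q$ is exponentially generic.

\begin{lem}\label{l:var}
The words of $C$ that are not varied form a thin set.
\end{lem}

\begin{proof}
Consider the $n-\ell+1$ windows that do not wrap around the end of $u$. Call one \emph{old} if an earlier one has the same type. If $u$ is not varied, more than $d-\ell$ of them are old. Choosing from left to right, we find $t=\lfloor d/\ell\rfloor-1$ disjoint old windows.

Record their positions. For each, record the position of an earlier copy and a sign. Record also the letters outside these $t$ windows. These data determine $u$ from left to right. Indeed, a direct copy can be transcribed letter by letter even if it overlaps the window. An inverse copy cannot overlap the window, since the overlap would be a nonempty reduced word equal to its inverse.

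Since $t=o(n)$ and $n\le\rho^\ell$, the number of such $u$ is at most
\[
\binom nt(2n)^t\cdot2k\,q^{\,n-t\ell}\ \le\ e^{o(n)}\,q^n\,(\rho/q)^{t\ell}.
\]
As $t\ell=n/(100k)-o(n)$, the lemma follows.
\end{proof}

From now on fix $u\in\mathcal Q$ of length $n$. Put $G=G_u$, and let $\pi\colon F\to G$ be the quotient map.

\begin{lem}\label{l:piece}
A word that can be read around the cyclic word $u$ in two ways, with different starting points or directions, has length less than $3d$.
\end{lem}

\begin{proof}
Such a word of length $3d$ would contain $3d-\ell+1>2d$ windows. Each of them would share its type with another window, since no window is its own inverse. But in a varied word at most $2d$ windows share their type.
\end{proof}

So $u$ satisfies the small cancellation condition $C'(\lambda)$ with $\lambda=3d/n<1/6$. Greendlinger's lemma \cite[Theorem V.4.4]{LS} says that every nontrivial reduced word in $\ker\pi$ contains more than $(1-3\lambda)n=n-9d$ consecutive letters of a cyclic permutation of $u^{\pm1}$. Call a word \emph{long} if it consists of the first $n-9d$ letters of such a permutation. Applying Greendlinger's lemma to the reduced form of $zx^{-1}$ gives:
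\begin{itemize}
\item[(G)] If a reduced word $z$ has no long subword, and $\pi(z)=\pi(x)$ with $x\in\Sigma\cup\{1\}$, then $z=x$.
\end{itemize}

\subsection*{Generating tuples}
Our graphs are finite and connected. Their oriented edges are labelled by $\Sigma$, with inverse labels on opposite orientations. A graph is \emph{folded} if distinct oriented edges with the same origin have distinct labels. Its \emph{rank} is the rank of its fundamental group. The \emph{rose} has one vertex and $k$ loops, labelled $a_1,\dots,a_k$.

\begin{lem}\label{l:arc}
Let $\Gamma$ be a folded graph of rank at most $k$, with no vertex of degree one, other than the rose. Every path $p$ in $\Gamma$ with a long label can be written $p=p_1Ip_2$, where $p_1,p_2$ are nonempty, $I$ has length greater than $9d$, the interior vertices of $I$ have degree two, and $p$ uses each edge of $I$ only once.
\end{lem}

\begin{proof}
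All degrees lie between $2$ and $2k$, and $\sum_v(\deg v-2)\le2k-2$. Call the vertices of degree at least three \emph{branch vertices}. If $\Gamma$ is a circle, designate one vertex as a branch vertex. The degrees of the branch vertices sum to less than $6k$.

An oriented edge has at most $q^2-1$ reduced continuations of length two. Otherwise its endpoint $v$ has degree $2k$, and so do the endpoints of all $q$ onward edges. By the degree sum, $v$ is the only vertex of degree $2k$, so these $q$ oriented edges are loops. As $q$ is odd, there are $k$ loops at $v$, and $\Gamma$ is the rose. Consequently $O(\theta^j)$ reduced paths of length $j$ start at any vertex. So only $O(\ell\theta^\ell)=o(n)$ reduced paths of length $\ell$ pass through a branch vertex.

Cut the reduced path $p$ into \emph{segments} at its visits to branch vertices. Suppose every segment has length at most $15d$. Then there are several segments, and each has a branch vertex as an endpoint. We count the types of windows of $u$.
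\begin{itemize}
\item At most $9d+\ell$ windows are not contained in the part of $u$ read by $p$.
\item The windows read through a branch vertex have $o(n)$ types.
\item The type of a window inside a segment is determined by an edge leaving a branch vertex and a distance less than $15d$. This gives at most $90kd$ types.
\end{itemize}
The total is at most $0.95n+o(n)<n-d$, a contradiction. So some segment $J$ has length greater than $15d$.

The branch vertices divide $\Gamma$ into arcs, and each segment runs along one arc without repeating an edge. Any segment other than $J$ reaches an end of its arc. So the edges that it shares with $J$ form an initial or a terminal part of $J$. This part has length less than $3d$ by Lemma~\ref{l:piece}. Remove $3d$ edges from each end of $J$ to obtain $I$.
\end{proof}

\begin{prop}\label{p:N}
Let $f\colon F\to G$ be a homomorphism. Either $f=\pi\alpha$ for some $\alpha\in\Aut(F)$, or $f(F)$ is free and is a proper subgroup of $G$.
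\end{prop}

\begin{proof}
For a graph $\Gamma$ with base vertex $o$, reading labels gives a homomorphism $\mu\colon\pi_1(\Gamma,o)\to G$. Say that $\Gamma$ \emph{carries} $f$ if $f=\ad(g)\circ\mu\circ h$ for some $g\in G$ and some surjection $h\colon F\to\pi_1(\Gamma,o)$. This does not depend on $o$, and it forces $\Gamma$ to have rank at most $k$. A wedge of $k$ circles spelling the $f(a_i)$ carries $f$.

Choose $\Gamma$ carrying $f$ with the fewest edges. Identifying two edges with the same origin and label is surjective on $\pi_1$ and respects $\mu$. So is deleting a vertex of degree one with its edge, after moving $o$ off it. Hence $\Gamma$ is folded and has no vertex of degree one. If $\Gamma$ is the rose, then $h$ is a surjection $F\to F$, hence an automorphism. Lifting $g$ to $F$ gives the first alternative.

Otherwise, we claim that no path $p$ in $\Gamma$ has a long label. If one does, write $p=p_1Ip_2$ as in Lemma~\ref{l:arc}. Attach a new path $e$ from the end of $p$ to its start, labelled by the missing $9d$ letters of the relator. Delete the edges and interior vertices of $I$. The resulting graph $\Gamma'$ has fewer edges than $\Gamma$. Map $\Gamma$ to $\Gamma'$ by sending $I$ to $p_1^{-1}e^{-1}p_2^{-1}$ and fixing everything else, with $o$ chosen off the interior of $I$. These two paths have equal labels in $G$, so the map respects $\mu$. It is surjective on $\pi_1$, because it sends $p$ to a path homotopic to $e^{-1}$. So $\Gamma'$ carries $f$, a contradiction.

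Thus (G) applies to the label of every reduced loop at $o$. Taking $x=1$ shows that $\mu$ is injective, so $f(F)$ is free. If $\mu$ were surjective, taking $x=a_1,\dots,a_k$ would give $k$ loop edges at $o$, and $\Gamma$ would be the rose. So $f(F)\ne G$.
\end{proof}

\subsection*{Proof of Theorem~\ref{C}(4) and (5)}
Magnus's theorem \cite[Proposition II.5.8]{LS} says that two elements of $F$ with the same normal closure are conjugate up to inversion. Let $v\in F$ be arbitrary. An isomorphism $G_v\to G$ gives a surjection $F\to G$ whose kernel is the normal closure of $v$. By Proposition~\ref{p:N} this surjection is $\pi\alpha$, so $\alpha(v)$ and $u$ have the same normal closure. The converse being clear, we obtain
\begin{equation}\label{e:iso}
G_v\cong G_u\quad\Longleftrightarrow\quad v\text{ or }v^{-1}\text{ lies in }\Aut(F)u.
\end{equation}
Now (5) follows from Theorem~\ref{A}(5). If also $v\in\mathcal Q$, then both words are minimal in their orbits, and (4) follows from Theorem~\ref{A}(3). \qed

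\subsection*{Proof of Theorem~\ref{C}(2)}
Let $\beta\in\Aut(G)$. By Proposition~\ref{p:N}, $\beta\pi=\pi\alpha$ for some $\alpha\in\Aut(F)$. By Magnus's theorem, $\alpha(u)$ is conjugate to $u^{\pm1}$. So $\alpha$ is simple by Corollary~\ref{c:strict}, and it is inner because $u$ is not symmetric. Hence $\Out(G)=1$.

The rest is standard. Since $u$ is not a proper power, the presentation complex is aspherical \cite[\S III.11]{LS}. So $G$ is torsion-free, of cohomological dimension at most two, with $\chi(G)=2-k$. The condition $C'(1/6)$ makes $G$ hyperbolic, so nontrivial elements have cyclic centralizers \cite{Gr}. The group $G$ has infinite abelianization, and it is not $\mathbb Z$ because $\Out(G)=1$. So its center is trivial.

By Stallings's theorem \cite{St}, $G$ is one-ended unless $G=A*B$ with $A,B\ne1$. In that case the torsion-free group $A$ has a nontrivial automorphism, either a conjugation or inversion. Extend it by the identity on $B$. The extension is not inner, since only $1$ normalizes both $A$ and $B$. This contradicts $\Out(G)=1$. \qed

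\subsection*{Proof of Theorem~\ref{C}(3)}
We use three general theorems.
\begin{itemize}
\item A torsion-free hyperbolic group $H$ has $\dim\partial H=\operatorname{cd}H-1$ \cite{BM}.
\item If moreover $\dim\partial H=1$ and $H$ does not split over a trivial or infinite cyclic group, then $\partial H$ is a Menger curve or a Sierpi\'nski carpet. In the second case $\chi(H)<0$ \cite{KK}.
\item Adjoining a root does not decrease the rank: if $b\in B$ has infinite order and $\langle t\rangle*_{t^r=b}B$ is generated by $k$ elements, then so is $B$ \cite{We}.
\end{itemize}
Since $G$ is one-ended, its boundary is connected and infinite. As $\operatorname{cd}G\le2$, it has dimension one. Since $\chi(G)=2-k$, it remains only to exclude a splitting over an infinite cyclic group $\langle c\rangle$.

Every automorphism of $G$ is inner, and centralizers of nontrivial elements are cyclic. So an automorphism that fixes a noncyclic subgroup pointwise is the identity. In an HNN extension over $\langle c\rangle$, the Dehn twist fixes the base group and moves the stable letter. The base group must then be cyclic, making $G$ a Baumslag--Solitar group, which is not hyperbolic. In an amalgam, the Dehn twist fixes one factor and conjugates the other by $c$. If the first factor is noncyclic, then $c$ centralizes the second, which is therefore cyclic.

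This leaves $G=\langle t\rangle*_{t^r=b}B$ with $r\ge2$. Here the twist is inner, so $\Out(G)=1$ is not enough. By \cite{We} and Proposition~\ref{p:N}, the proper subgroup $B$ is free. Its rank is $k-1$, because $\chi(B)=\chi(G)$. So by \eqref{e:iso}, in some basis $t,y_1,\dots,y_{k-1}$ of $F$ we have $u^{\pm1}=t^rb^{-1}$, where $b$ is a nontrivial reduced word in the $y_i$. Colour $g\in F$ according to whether its reduced word in this basis begins with $t^{\pm1}$. By (L), exactly two lines of $u$ are cut.

Return to the standard Cayley tree, rooted at $1$. Take a deepest vertex beyond which there are ends of both colours. Two of its branches, in directions $x\ne y$, have ends of constant and different colours. By (L), the turn $\{x,y\}$ occurs at most twice in $u$. So all but $2\ell$ windows avoid both $x^{-1}y$ and $y^{-1}x$. After any letter, at least one of these two words is a reduced continuation, so only $O(\theta^\ell)$ reduced words of length $\ell$ avoid both. The windows of $u$ therefore have $o(n)$ types. This is impossible, since $u$ is varied. \qed

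\end{document}
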